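\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Photon-Number Resolution Extends the Range of Adaptive
Measurement-Device-Independent Quantum Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive measurement-device-independent quantum key distribution
(AMDI-QKD) overcomes the repeaterless bound, but only up to a cut-off
distance set by the dark counts of the relay. Noor and Toor recently found
that photon-number-resolving (PNR) detectors leave this cut-off unchanged.
We show that they extend it once the relay's nondemolition measurement is
redesigned, and we determine the largest possible extension. For detectors
that count up to $m$ photons, with efficiency $\eta$ and dark-count
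probability $p$, the optimal range of protocols with one untrusted
linear-optical relay is $2l_{\rm att}\ln(m\eta/p)+o(1)$ as $p\to0$, where
$l_{\rm att}$ is the attenuation length. The upper bound allows arbitrary
sources, ancillas, feed-forward and post-processing. It is attained by an
AMDI protocol with entanglement purification, in which one extra Fock state
makes true heralds more likely relative to false ones. With the detector
model and parameters of Noor and Toor, their protocol stops at 829~km, and
no protocol in this class with threshold detectors, including twin-field
and mode-pairing QKD, reaches 980~km. Our protocol with ordinary BB84
post-processing yields key at 1010~km, at a rate that is small but ten times
the repeaterless bound.
\end{abstract}

\section{Introduction}

Communication networks rely on public-key cryptography that a large quantum
computer could break. Quantum key distribution (QKD) \cite{bb84} needs no
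computational assumption, and its measurement-device-independent (MDI) form
\cite{mdi} needs no trust in the detectors either. Alice and Bob only send
light, and an untrusted relay, Charlie, makes all the measurements.

Adaptive MDI-QKD (AMDI-QKD) \cite{azuma} brings this idea to intercity
distances. Charlie first confirms the arrival of each photon by a quantum
nondemolition (QND) measurement and then pairs the survivors. The key rate
scales with the transmittance of half the line and so exceeds the
repeaterless bound \cite{plob}. Twin-field \cite{tf} and mode-pairing
\cite{mp,xie} QKD share this scaling. All these protocols, including recent
variants \cite{ishihara}, stop working when an arriving photon becomes
almost as rare as a dark count.

Several responses to this problem are known. Two-way post-processing
tolerates a constant factor more noise \cite{chau,khalique}, and Pirandola
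has bounded the resulting distance for qubit protocols with a standard
receiver \cite{pirandola}. Larger gains have been proposed with further
relays along the line \cite{jacobs} or with controlled gates acting on the
received photon \cite{shu}. Photon-number-resolving (PNR) detectors were
brought into AMDI-QKD by Tr\'enyi, Azuma and Curty \cite{trenyi}, who
neglected dark counts. Noor and Toor \cite{noor} included dark counts and
found the same cut-off distance as with threshold detectors.

In this paper we keep the detectors of \cite{noor} and change the QND
measurement. We obtain three results.
\begin{itemize}
\item New QND gates lower the ratio of false to true heralds in proportion
to the number of photons counted. We give their key rate in closed form,
with explicit error bounds (Theorem~\ref{th:rate}).
\item Every protocol with one linear-optical relay has a maximum range fixed
by its detectors (Theorem~\ref{th:upper}). The new gates pass the limit for
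threshold detectors, and also the limit for detectors that distinguish only
zero, one and more than one photon.
\item For every resolution, the new gates attain the maximum range in the
limit of rare dark counts (Theorem~\ref{th:opt}).
\end{itemize}

Our gates build on QND measurement by teleportation \cite{kok}, on
teleportation through Fourier multiports \cite{klm}, and on many-photon
destructive interference in such multiports \cite{tichy}. Ancilla photons
have been used to raise the success probability of Bell measurements
\cite{grice}, and a Fock state has been used to enhance a weak signal in a
microwave cavity \cite{agrawal}. The upper bound starts from the known
analogy between dark counts and thermal noise (see, e.g., \cite{ewert}). For
threshold detectors it is close to the phase-space argument that makes noisy
boson sampling classically simulable \cite{rrc}. To our knowledge the gates,
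the dependence of the bound on the resolution, and its tightness are new.

\section{Protocol}

Each detector measures one optical mode. It registers each photon with
probability $\eta$ and adds $d$ dark counts with probability $(1-p)p^d$.
Thus $n$ photons give $k$ counts with probability
\begin{equation}\label{eq:det}
P(k|n)=(1-p)\sum_{j=0}^{\min(k,n)}\binom nj\eta^j(1-\eta)^{n-j}p^{k-j}.
\end{equation}
This is Eq.~(3) of \cite{noor}, normalized by the factor $1-p$. A detector
of \emph{resolution} $m$ reports $\min(k,m)$. The case $m=1$ is the usual
threshold detector.

Alice and Bob are a distance $L$ apart, so each fibre to Charlie has
transmittance $t=e^{-L/(2l_{\rm att})}$. The steps are as follows.

\begin{enumerate}
\item Each user prepares many pairs
$\ket\Phi=(\ket{HH}+\ket{VV})/\sqrt2$, measures one half of each in the $Z$
or $X$ basis, and sends the other half to Charlie. We take this local
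measurement to be ideal, so the step is equivalent to sending BB84 single
photons.

\item Charlie passes every pulse through a QND gate. The gate mixes the
pulse with $N-1$ ancilla photons, which are entangled with one output
photon. It heralds when the detectors report an accepted pattern
$\mathbf k$, whose counts always total $N$. The new gates use the Fourier
multiport
\begin{equation}
a_r^\dagger\mapsto\frac1{\sqrt q}\sum_{j=0}^{q-1}\zeta^{rj}o_j^\dagger,
\qquad\zeta=e^{2\pi i/q},
\end{equation}
with input ports $r=0,\dots,q-1$ and a detector on each mode $o_j$.

\emph{Five-port gate} ($q=5$, $N=5m$). The ancilla is a Fock state together
with a Bell pair,
\begin{equation}\label{eq:anc5}
\ket{N-2}_0\otimes
\frac{\ket{1,0}_{12}\ket H+\ket{0,1}_{12}\ket V}{\sqrt2}.
\end{equation}
The $H$ and $V$ parts of the pulse enter ports 4 and 3. The accepted pattern
is $(m,m,m,m,m)$, so resolution $m$ suffices.

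\emph{Four-port gate} ($q=4$, $N=2M$, $M\le m$). The ancilla is
\begin{equation}\label{eq:anc4}
\frac{\ket{N-2,1}_{01}\ket H+\ket{1,N-2}_{01}\ket V}{\sqrt2}.
\end{equation}
The $H$ and $V$ parts of the pulse enter ports 3 and 2. The accepted
patterns are $(u,w,u,w)$ with $u+w=M$. This gate needs a more complicated
ancilla but heralds more often.

\item Charlie applies to each heralded output photon the Pauli correction
that belongs to $\mathbf k$. With optical switches he pairs photons from
Alice's side with photons from Bob's side.

\item On each pair he makes the usual Bell state measurement (BSM), with a
50:50 beam splitter, two polarizing beam splitters and four detectors. It
succeeds if exactly one $H$ detector and exactly one $V$ detector fire. A
switching delay $\tau$ lowers the efficiency of this step to
$\eta'=\eta e^{-c\tau/l_{\rm att}}$, where $c$ is the speed of light in
fibre.

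\item Charlie announces the pairing and the outcomes. The users sift their
bits and flip them as the outcomes require. They finish with error
correction and privacy amplification.
\end{enumerate}

The protocol of \cite{azuma,trenyi,noor} uses in step 2 what we call the
\emph{standard gate}. It has $N=2$, and applies the optics of step 4 to the
pulse and one half of a Bell pair. Our changes are confined to the untrusted
station, so the existing security proof applies as it stands.

\section{Key Rate}

For many multiplexed pulses, a strongly biased basis choice and ideal error
correction, the key rate per pulse is \cite{azuma,trenyi,shor}
\begin{equation}\label{eq:R}
R=p_s\,p_{\rm BM}\,[1-h(e_X)-h(e_Z)].
\end{equation}
Here $p_s$ is the herald probability on one side, $p_{\rm BM}$ is the
success probability of a BSM, $e_X$ and $e_Z$ are the error rates, and $h$
is the binary entropy.

Two objects describe a gate. If a signal photon arrives and the pattern
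$\mathbf k$ is incident on the detectors, an operator $T_{\mathbf k}$ maps
the signal qubit to the output qubit. If no photon arrives, the incident
pattern may be $\mathbf k-\mathbf 1_j$, one photon short at detector $j$,
and a single dark count then gives a false herald. Let
$\ket{f_{\mathbf k,j}}$ be the unnormalized output state for this incident
pattern. It is zero if $k_j=0$.

\begin{lemma}\label{lem:gate}
For each of the three gates and each accepted $\mathbf k$, the operator
$T_{\mathbf k}$ is, up to a phase, $\sqrt{s_{\mathbf k}}$ times a Pauli
operator, and
\begin{equation}\label{eq:gain}
\sum_j\ket{f_{\mathbf k,j}}\!\bra{f_{\mathbf k,j}}
=\frac{s_{\mathbf k}}{g}\,I .
\end{equation}
The gain $g$ and the ideal success probability
$s=\sum_{\mathbf k}s_{\mathbf k}$ are
\begin{align*}
&\text{standard:}&g&=\tfrac12,&s&=\tfrac12,\\
&\text{five-port:}&g&=m,&s&=\frac{N^2(N-2)!}{2\cdot5^N(m!)^5},\\
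&\text{four-port:}&g&=\tfrac M2,&s&=\frac{M}{2M-1}\,
\frac{1}{16^{M}}\binom{2M}{M}^2 .
\end{align*}
\end{lemma}

The proof is in Appendix~\ref{app:gate}. The gain has a simple origin. A
real photon that joins $k_j-1$ others at a detector acquires the bosonic
factor $\sqrt{k_j}$, and the multiport makes the amplitudes for different
$j$ add in phase. Dark counts acquire no such factor and add incoherently.

To include inefficiency and any number of dark counts, define
\begin{gather}
\lambda=\eta+(1-\eta)p,\quad\nu=p/\lambda,\quad\kappa=(N/2+1)\nu,\nonumber\\
y=\frac{2\nu(1-t)}{g},\quad v=\frac{t}{t+y},\quad e_0=\frac{1-v^2}{2}.
\label{eq:v}
\end{gather}
The ratio of false to true heralds is $y/t$ to leading order. Put also
\begin{gather}
B=\tfrac12(1-p)^2[\eta'+(1-\eta')p]^2,\qquad s'=(1-p)^5s,\nonumber\\
\xi=\frac{6\kappa(t+\nu)}{s'(t+y)},\qquad
\Delta=\frac{2\xi+\xi^2+4p}{B}.\label{eq:xi}
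\end{gather}

\begin{theorem}\label{th:rate}
Let $\kappa\le1/10$. For each of the three gates, the error rate in every
Pauli basis lies within $\Delta$ of $e_0$. If $h(e_0+\Delta)\le1/2$ with
$e_0+\Delta\le1/2$, then
\begin{equation}\label{eq:main}
R\ge\frac{B\,s'\lambda^N(t+y)}{1+\xi}\,\bigl[1-2h(e_0+\Delta)\bigr].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:rate}. In all the examples below, $\xi$
and $\Delta$ are less than $5\times10^{-4}$. If they are dropped, together
with relative corrections of order $Np$, the rate becomes
\begin{equation}\label{eq:simple}
R\simeq\tfrac12\,\eta'^2\eta^N s\,(t+y)\,[1-2h(e_0)].
\end{equation}

\section{Results}

We use the parameters of \cite{noor}: $p=2\times10^{-10}$, $\eta=0.93$,
$l_{\rm att}=22$~km, $\tau=67$~ns and $c=2\times10^8$~m/s. All numbers are
obtained by substitution into the formulas of this paper.

The bracket in \eqref{eq:simple} vanishes at $e_0=0.110$, that is, at
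$y/t=0.1323$. With BB84 post-processing and negligible $\Delta$, the cut-off
is therefore
\begin{equation}\label{eq:cut}
2l_{\rm att}\ln\frac{g\eta}{15.1\,p}\simeq(860+44\ln g)\ \text{km}.
\end{equation}
The standard gate has $g=1/2$ at every resolution and stops at 829~km. This
explains why replacing the detectors in \cite{noor} did not move the
cut-off. With the new gates, every doubling of the resolution adds 30.5~km.

We next compare this with what any other protocol can do. By a
\emph{linear-optical MDI protocol of resolution $m$} we mean the following.
\begin{itemize}
\item The users perform arbitrary local quantum operations and send
arbitrary states through pure-loss fibres to one station. All parties may
communicate publicly at any time.
\item The station performs a finite, adaptively chosen sequence of steps. It
may add ancilla modes in any state, apply passive linear optics or
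displacements, store or discard modes, and measure a mode with a detector
\eqref{eq:det} of resolution $m$.
\item The key must remain secret if Eve controls the station and the fibres.
\end{itemize}
This class contains AMDI, twin-field and mode-pairing QKD with any
post-processing. It excludes chains of relays, and parametric or nonlinear
interactions applied directly to the received light.

\begin{theorem}\label{th:upper}
Let $\eta\le m/(m+p)$. A linear-optical MDI protocol of resolution $m$ has
zero key rate if either fibre has transmittance at most $p/[\eta(m+p)]$.
Wherever the station is placed, the key rate is therefore zero for
\begin{equation}\label{eq:Lm}
L\ge L_m=2l_{\rm att}\ln\frac{\eta(m+p)}{p}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Our parameters give
$L_1=979.4$~km and $L_2=1009.9$~km. The first distance corresponds to 193~dB
of loss. (The 1002~km experiment of \cite{liu} used fibre of lower
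attenuation and stayed well below this loss.)

Table~\ref{tab} shows that the four-port gate passes both limits and is
still above the repeaterless bound when it does so. No choice of source,
ancilla or post-processing can reproduce the last two rows with threshold
detectors. This includes arrays of threshold detectors used as approximate
photon counters.

\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Key bits per pulse with BB84 post-processing. Rates follow from
\eqref{eq:main} and are rounded down. The repeaterless bound
$-2\log_2(1-t^2)$ counts both polarization modes and is rounded up.}
\label{tab}
\begin{tabular}{|c||c||c|c|c|c||c|}
\hline
&Standard gate \cite{noor}&\multicolumn{4}{c||}{Four-port gate}&Repeaterless\\
$L$ (km)&$R$&$M$&$s$&$e_0+\Delta$&$R$&bound \cite{plob}\\
\hline
800&$8.4\times10^{-10}$&2&$9.38\times10^{-2}$&0.0322&$2.3\times10^{-10}$&$4.7\times10^{-16}$\\
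850&0&3&$5.86\times10^{-2}$&0.0636&$2.2\times10^{-11}$&$4.8\times10^{-17}$\\
900&0&8&$2.06\times10^{-2}$&0.0731&$9.6\times10^{-13}$&$5.0\times10^{-18}$\\
950&0&20&$8.06\times10^{-3}$&0.0886&$1.2\times10^{-14}$&$5.1\times10^{-19}$\\
\hline
$1000\ (>L_1)$&0&54&$2.96\times10^{-3}$&0.1004&$4.5\times10^{-18}$&$5.3\times10^{-20}$\\
$1010\ (>L_2)$&0&66&$2.42\times10^{-3}$&0.1028&$3.8\times10^{-19}$&$3.4\times10^{-20}$\\
\hline
\end{tabular}
\end{table*}

Two-way post-processing lowers the resolution needed to pass $L_1$. The
five-port gate with $m=5$ gives an error rate below $0.264$ in all three
bases at 985~km. The six-state protocol with the two-way post-processing of
\cite{chau} yields key at any error rate below $(5-\sqrt5)/10\approx0.276$.
Detectors that count to five, with the Fock state $\ket{23}$ added to the
usual Bell pair, thus already outrange every threshold-detector protocol in
the class.

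For $g=m$, a gap of about 119~km separates \eqref{eq:cut} from
\eqref{eq:Lm}. Entanglement purification closes it.

\begin{theorem}\label{th:opt}
Fix $m$ and $0<\eta<1$. The supremum of the distances at which some
linear-optical MDI protocol of resolution $m$ has a positive key rate is
\begin{equation}
2l_{\rm att}\ln\frac{m\eta}{p}+o(1)\qquad(p\to0).
\end{equation}
AMDI-QKD with the five-port gate attains it if each link is purified before
the BSM.
\end{theorem}

The proof is in Appendix~\ref{app:opt}. In this theorem the users must store
and process their qubits, while Charlie still uses only linear optics and
the same noisy detectors. The rates in Table~\ref{tab} need no quantum
memory.

\subsection*{\textbf{Conclusion}}

Photon-number resolution does extend the range of AMDI-QKD. In the limit of
rare dark counts, resolution $m$ adds exactly $2l_{\rm att}\ln m$ to the
optimal range of a linear-optical relay, and a Fock state, a Bell pair and a
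five-port interferometer form an optimal QND gate. With the parameters of
\cite{noor} and unchanged post-processing, key generation above the
repeaterless bound extends from 829~km to at least 1010~km.

The price is the factor $s\eta^N$ in the rate. Below about 820~km the
standard gate gives more key and should be kept. Beyond $L_1$ the rates at
$\eta=0.93$ are too small for practical use, although they rise quickly with
efficiency. For $\eta=0.99$ and $M=70$, Eq.~\eqref{eq:main} gives more than
$8\times10^{-15}$ bits per pulse at 1000~km.

\subsection*{\textbf{Further Work}}

We have assumed asymptotically long keys, indistinguishable photons and a
supply of the states \eqref{eq:anc5} or \eqref{eq:anc4}. A common
transmittance $\eta_a\ge t$ on the ancilla ports of the multiport is already
covered. It is equivalent to $\eta\to\eta\eta_a$ in the gate and
$t\to t/\eta_a$, which leaves \eqref{eq:cut} unchanged. Partial
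distinguishability, excess ancilla photons and finite keys remain to be
analyzed.

For $m=1$, Theorem~\ref{th:upper} depends only on the probability of a dark
click. For $m\ge2$ its proof uses the geometric dark-count law of
\cite{noor}, and we do not claim it for other laws. The best possible rate
between $L_1$ and $L_m$ is also open.

\appendices

\section{Proof of Lemma~\ref{lem:gate}}\label{app:gate}

For a pattern $\mathbf n$, write $\mathbf n!=\prod_jn_j!$ and
$K_r(\mathbf n)=\sum_jn_j\zeta^{rj}$, with $r$ taken modulo $q$. For a
pattern $\mathbf k$ of total $N$, set
\[
\gamma=\sqrt{\frac{(N-2)!}{q^N\,\mathbf k!}}.
\]
Place $N-2$ photons in port 0, one in port $r\neq0$, and a signal photon in
a third port $r'$. The coefficient of $\mathbf z^{\mathbf k}$ in
$(z_0+\dots+z_{q-1})^{N-2}z_jz_l$ is
$(N-2)!\,k_j(k_l-\delta_{jl})/\mathbf k!$. Multiply it by $\zeta^{rj+r'l}$,
sum over $j$ and $l$, and include the normalization
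$\sqrt{\mathbf k!/(q^N(N-2)!)}$. The amplitude of $\mathbf k$ is then
\[
\gamma\,[K_r(\mathbf k)K_{r'}(\mathbf k)-K_{r+r'}(\mathbf k)].
\]
Without the signal photon, the same expansion gives the pattern
$\mathbf k-\mathbf 1_j$ the amplitude
$\gamma\sqrt{qk_j}\,[K_r(\mathbf k)-\zeta^{rj}]$. When $K_r(\mathbf k)=0$,
the two amplitudes reduce to
\begin{equation}\label{eq:amp}
-\gamma K_{r+r'}(\mathbf k)\qquad\text{and}\qquad
-\gamma\sqrt{qk_j}\,\zeta^{rj}.
\end{equation}

\emph{Five-port gate.} Here $K_0=N$ and all other $K_r$ vanish. The output
polarizations $H,V$ go with $r=1,2$, and the signal polarizations $H,V$ with
$r'=4,3$. Thus $r+r'\equiv0$ exactly when the two polarizations agree. Hence
$T_{\mathbf k}=-(N\gamma/\sqrt2)I$ and $s_{\mathbf k}=N^2\gamma^2/2$. Also
\[
\ket{f_{\mathbf k,j}}=-\gamma\sqrt{5m/2}\,
\bigl(\zeta^j\ket H+\zeta^{2j}\ket V\bigr).
\]
The off-diagonal terms in \eqref{eq:gain} cancel because $\sum_j\zeta^j=0$.
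What remains is $(25m\gamma^2/2)I=(s_{\mathbf k}/m)I$.

\emph{Four-port gate.} For $\mathbf k=(u,w,u,w)$ we have $K_0=N$ and
$K_1=K_3=0$. The $H$ term of \eqref{eq:anc4} has $r=1$. By \eqref{eq:amp},
an $H$ signal ($r'=3$) has amplitude $-N\gamma$ and a $V$ signal ($r'=2$)
has amplitude zero.

For the $V$ term, count the ports starting from port 1. Then $r=3$, a $V$
signal has $r'=1$, and an $H$ signal has $r'=2$. This shift multiplies the
amplitude of a pattern $\mathbf n$ by $i^{\sum_jjn_j}$, which is $(-1)^u$
for $\mathbf k$ and $(-1)^ui^{-j}$ for $\mathbf k-\mathbf 1_j$. A $V$ signal
therefore has amplitude $-(-1)^uN\gamma$ and an $H$ signal has amplitude
zero. Altogether,
\begin{align*}
T_{\mathbf k}&=-(N\gamma/\sqrt2)\,Z^u,\\
\ket{f_{\mathbf k,j}}&=-\gamma\sqrt{2k_j}\;i^j
\bigl(\ket H+(-1)^ui^j\ket V\bigr).
\end{align*}
Again $s_{\mathbf k}=N^2\gamma^2/2$. The off-diagonal terms in
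\eqref{eq:gain} are proportional to $K_1$ or $K_3$ and vanish. What remains
is $2N\gamma^2I=(2s_{\mathbf k}/M)I$. The value of $s$ follows from
$\sum_{u+w=M}(u!\,w!)^{-2}=\binom{2M}{M}/(M!)^2$.

\emph{Standard gate.} Each of the four accepted patterns has one $H$ count
and one $V$ count, and corresponds to one half of a Bell projector.
Teleportation then gives $s_{\mathbf k}=1/8$. Without a signal, the ancilla
photon reaches each detector with probability $1/4$ and leaves the output
photon with the polarization of that detector. The sum in \eqref{eq:gain} is
$I/4=2s_{\mathbf k}I$.\hfill$\square$

\section{Proof of Theorem~\ref{th:rate}}\label{app:rate}

\emph{One detector.} Let $Q(k|n)$ be the probability of reporting $k\le m$
when $n$ photons are incident. Put $c_k=1-p$ for $k<m$ and $c_m=1$. At least
$d$ dark counts occur with probability $p^d$. The binomial theorem therefore
gives, for $n\le k$,
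\begin{equation}\label{eq:Q1}
Q(k|n)=c_k\,p^{k-n}\lambda^n=c_k\lambda^k\nu^{k-n}.
\end{equation}
If $n>k$ and $k$ is reported, then some $k$ of the $n$ photons, with the
same dark counts, would also have given the report $k$. By the union bound,
\begin{equation}\label{eq:Q2}
Q(k|n)\le\binom nkQ(k|k)\le c_k\lambda^k(k+1)^{n-k}.
\end{equation}

\emph{One gate.} The detectors are diagonal in the number basis, so
different incident patterns $\mathbf n$ contribute incoherently. The total
of $\mathbf n$ is $N$ if the signal arrives and $N-1$ if it is lost. For an
accepted $\mathbf k$, define the excess $x=\sum_j\max(n_j-k_j,0)$. The
deficit $\sum_j\max(k_j-n_j,0)$ is $x$ in the first case and $x+1$ in the
second.

Let $C_{\mathbf k}=\prod_jc_{k_j}$. All $k_j$ are at most $N/2$. By
\eqref{eq:Q1} and \eqref{eq:Q2}, the pattern $\mathbf k$ is reported with
probability at most $C_{\mathbf k}\lambda^N\kappa^x$ in the first case and
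$C_{\mathbf k}\lambda^N\nu\kappa^x$ in the second. Equality holds when
$x=0$, which means $\mathbf n=\mathbf k$ or
$\mathbf n=\mathbf k-\mathbf 1_j$. These are the patterns treated in
Lemma~\ref{lem:gate}.

For given $\mathbf n$ and $x\ge1$, at most $2x+3$ accepted patterns have
excess $x$. For the four-port gate this follows from $|u-n_0|\le x+1$, and
the other gates have at most four accepted patterns. For $\kappa\le1/10$ we
have $\sum_{x\ge1}(2x+3)\kappa^x\le6\kappa$.

Defer the user's measurement, and write
$W_v=v\ket\Phi\!\bra\Phi+(1-v)I/4$. When the signal is lost, the user's
qubit is maximally mixed. After the Pauli correction, the unnormalized
heralded state of that qubit and the output photon is thus
\[
\lambda^N\bigl[S\bigl(t\ket\Phi\!\bra\Phi+y\,I/4\bigr)+E\bigr].
\]
Here $S=\sum_{\mathbf k}C_{\mathbf k}s_{\mathbf k}$ lies in $[s',s]$. The
operator $E\ge0$ collects the terms with $x\ge1$, so
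$\tr E\le6\kappa(t+\nu)$. With $A=\lambda^NS(t+y)$, the state equals
\begin{equation}\label{eq:state}
A\,(W_v+E'),\qquad E'\ge0,\quad\tr E'\le\xi .
\end{equation}
In particular, $p_s=A(1+\tr E')$.

\emph{The BSM.} Each gate delivers exactly one photon, whether its herald is
true or false. Consider first the events in which the two firing detectors
each have one incident photon. They act as $2B$ times the projectors on two
Bell states. Applied to $W_v\otimes W_v$, they leave the users with
$B\,W_{v^2}$ after the Pauli correction.

Every other successful event needs a dark count in an empty detector, which
has probability at most $4p$. The terms of $(W_v+E')^{\otimes2}$ that
contain $E'$ have total trace at most $2\xi+\xi^2$. The users' final state
is therefore proportional to $B\,W_{v^2}+E''$, where $E''\ge0$ and
$\tr E''\le B\Delta$. The state $W_{v^2}$ has error rate $e_0$ in every
Pauli basis, which proves the first claim.

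Finally, $p_{\rm BM}\ge B/(1+\tr E')^2$, so
$p_sp_{\rm BM}\ge AB/(1+\xi)$. Substitution in \eqref{eq:R} gives
\eqref{eq:main}.\hfill$\square$

\section{Proof of Theorem~\ref{th:upper}}\label{app:upper}

Put $\epsilon=p/[\eta(m+p)]$. Let $\mathcal N_\epsilon$ be the channel that
displaces a mode by a random $\beta\in\mathbb C$ with density
$e^{-|\beta|^2/\epsilon}/(\pi\epsilon)$. We show that each detector contains
this noise, move the noise to the entrance of the station, and then give an
attack.

\begin{lemma}\label{lem:noise}
Let $\{\Pi_k\}_{k=0}^m$ be the measurement operators of a detector of
resolution $m$, with $\eta\le m/(m+p)$. There is a positive operator-valued
measure $\{\Pi'_k\}_{k=0}^m$ such that
$\tr[\Pi'_k\mathcal N_\epsilon(\rho)]=\tr[\Pi_k\rho]$ for all $k$ and all
states $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:det}, for $k<m$ the operator $\Pi_k$ is the coefficient of
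$z^k$ in
\[
\Pi(z)=\frac{1-p}{1-pz}\,[1-\eta(1-z)]^{\hat n},
\]
where $\hat n$ is the number operator. Set $\theta=p/m$,
$\tilde\eta=\eta(1+\theta)\le1$ and $\phi=(1+\theta)/(1+\theta z)$. For
$k<m$, define $\Pi'_k$ as the coefficient of $z^k$ in
\[
\Pi'(z)=\frac{1-p}{1-pz}\,\phi\,
[1-\tilde\eta+\tilde\eta z\phi]^{\hat n},
\]
and put $\Pi'_m=I-\sum_{k<m}\Pi'_k$.

For a coherent state,
$\bra\alpha(1-\sigma)^{\hat n}\ket\alpha=e^{-\sigma|\alpha|^2}$. A Gaussian
integral then gives the action of the adjoint channel,
\[
\mathcal N_\epsilon^*\bigl[(1-\sigma)^{\hat n}\bigr]
=\frac1{1+\sigma\epsilon}
\Bigl(1-\frac{\sigma}{1+\sigma\epsilon}\Bigr)^{\hat n}.
\]
In $\Pi'(z)$ we have $\sigma=\tilde\eta(1-z\phi)=\eta(1-z)\phi$. Since
$\eta\epsilon=\theta/(1+\theta)$, this gives $1+\sigma\epsilon=\phi$. Hence
$\mathcal N_\epsilon^*[\Pi'(z)]=\Pi(z)$. For small $|z|$ both sides are
norm-convergent power series, so $\mathcal N_\epsilon^*[\Pi'_k]=\Pi_k$ for
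$k<m$. The case $k=m$ follows from $\mathcal N_\epsilon^*[I]=I$.

It remains to prove positivity. All the operators are diagonal, and
\begin{align*}
\bra n\Pi'(z)\ket n&=\sum_{j=0}^n\binom nj\tilde\eta^j
(1-\tilde\eta)^{n-j}G_j(z),\\
G_j(z)&=\frac{(1-p)\,z^j\phi^{j+1}}{1-pz}.
\end{align*}
It suffices to show that the coefficients of $z^0,\dots,z^{m-1}$ in each
$G_j$ are nonnegative and sum to at most one. For $j\ge m$ they all vanish.
For $j<m$, the coefficient of $z^{j+d}$ is
\[
(1-p)(1+\theta)^{j+1}p^d\sum_{l=0}^d\binom{j+l}{l}\Bigl(-\frac1m\Bigr)^l .
\]
The magnitudes of successive terms have ratio
\[
\frac{j+l+1}{(l+1)m}\le\frac{j+1}{m}\le1,
\]
so the alternating sum is nonnegative. All coefficients of $G_j$ are thus
nonnegative. Its radius of convergence exceeds one, so they sum to
$G_j(1)=1$.
\end{proof}

\emph{Moving the noise.} Given a protocol, define a modified station. It
applies $\mathcal N_\epsilon$ once to every mode on entry, whether signal or
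ancilla, and it uses $\Pi'$ in place of $\Pi$. All its other steps are
unchanged.

Fix a history of outcomes and messages. Let $\rho$ and $\rho'$ be the
corresponding unnormalized states of the users and of the modes present in
the real and in the modified station. We claim that $\rho'$ is obtained from
$\rho$ by applying $\mathcal N_\epsilon$ to every mode in the station. This
holds initially, and each kind of step preserves it:
\begin{itemize}
\item New modes receive the noise by definition.
\item A passive interferometer acts unitarily on the vector of
displacements. Independent, identically distributed circular Gaussian
displacements are invariant under this action.
\item Displacements, storage and the users' operations commute with the
noise. The noise on a discarded mode has no effect.
\item Detection of a mode preserves the claim by Lemma~\ref{lem:noise}.
\end{itemize}
The two stations therefore produce the same joint state of the users and the
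public transcript. Eve may operate the modified station without being
noticed.

\emph{The attack.} Suppose Alice's fibre has $t\le\epsilon$. Eve measures
every mode that Alice sends by ideal heterodyne detection. On outcome
$\beta$ she prepares $\ket{\sqrt t\,\beta}$ and applies
$\mathcal N_{\epsilon-t}$. This maps each coherent state $\ket\alpha$ to
$\mathcal N_\epsilon(\ket{\sqrt t\,\alpha}\!\bra{\sqrt t\,\alpha})$. A
channel is determined by its action on coherent states, so Eve has
reproduced the fibre followed by the entry noise.

In this attack only classical data known to Eve connect Alice to the other
parties. Conditioned on the heterodyne record and the transcript, Alice's
and Bob's systems are in a product state. Eve can then guess Alice's final
string at least as well as Bob can, so no secret key results (compare
\cite{cll}). The same argument applies to Bob's fibre. At least one fibre
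has length $L/2$ or more, which gives \eqref{eq:Lm}.\hfill$\square$

\section{Proof of Theorem~\ref{th:opt}}\label{app:opt}

Theorem~\ref{th:upper} gives the upper bound. For the lower bound, fix $b>1$
and set $t=bp/(m\eta)$. It suffices to obtain a positive key rate for all
sufficiently small $p$, because $b$ can then be taken arbitrarily close to
one.

Use the five-port gate, and let the users keep their qubits unmeasured. As
$p\to0$, Eqs.~\eqref{eq:v} and \eqref{eq:xi} give $y/t\to2/b$ and
$\xi=O(p)$. By \eqref{eq:state}, the heralded state tends to $W_v$ with
$v=b/(b+2)>1/3$. Its fidelity $F=(1+3v)/4$ with $\ket\Phi$ exceeds $1/2$.

We purify each link by the recurrence method \cite{bbpssw}, in the optical
form of \cite{pan}. The user and Charlie each apply
$\ket H\!\bra{HH}+\ket V\!\bra{VV}$ to their halves of two pairs. They then
restore the form $W_v$ by a publicly chosen random bilateral polarization
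rotation. With $a=(1-F)/3$, the new fidelity is
\[
F'=\frac{F^2+a^2}{(F+a)^2+4a^2}.
\]
For $F>1/2$ the iterates of this map tend to one \cite{bbpssw}. Choose a
number of rounds $\ell$, depending only on $b$, after which $v>0.9$.

Charlie implements his operator by combining two photons on a polarizing
beam splitter. He requires a click behind a diagonal polarizer on one
output, and forwards the other output. The $\ell$ rounds use $2^\ell$
heralded photons and $2^\ell-1$ such tests on each side. With the final BSM,
he therefore requires clicks in $2^{\ell+1}$ distinct detectors, and he has
exactly $2^{\ell+1}$ photons.

If no dark count occurs in this stage, each of these detectors must receive
exactly one photon. By induction over the rounds, every polarizing beam
splitter then forwards exactly one photon, and the ideal map is realized. Its
success probability has a positive limit as $p\to0$. Events with a dark count
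in this stage have probability $O(p)$.

The users' final state thus tends to $W_{v^2}$ with $v>0.9$, whose error
rates are below $0.095$. For small $p$ both error rates are below $0.11$.
The users now measure in the $X$ and $Z$ bases and obtain a positive key
fraction $1-h(e_X)-h(e_Z)$. This is secure however the measured qubits were
prepared \cite{shor}.\hfill$\square$

\end{document}
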